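\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Stable division for all graded modules]{Stable division for all graded Hilbert modules, and essential normality at the endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
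Shalit proved that a graded submodule of $H^2_d\otimes\C^r$ with the stable division property satisfies the Arveson--Douglas conjecture, and asked which modules have this property. We prove that every graded module has it, and that a stable generating set can be built from Wronskians. We then show that the grading is needed, by exhibiting an ideal in nine variables with no stable generating set. Finally, we show that the commutator estimate which stable division was designed to give holds for every polynomial module, graded or not. Consequently, if the quotient has dimension $\kappa\geq1$, then its commutators lie in the weak Schatten class $\cL^{\kappa,\infty}$. For ungraded modules this is the endpoint of the range $p>\kappa$ recently obtained by Ding, Fang and Tang.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
Write $\cA_d=\C[z_1,\ldots,z_d]$. The Drury--Arveson space $H^2_d$ is the completion of $\cA_d$ for the inner product that makes the monomials orthogonal, with $\|z^\alpha\|^2=\alpha!/|\alpha|!$. Let $\B$ and $\Sp$ be the unit ball and sphere of $\C^d$. A homogeneous polynomial $h$ of degree $n$ satisfies
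\begin{equation}\label{eq:norms}
\|h\|^2_{L^2(R\B)}=\pi^dR^{2n+2d}\frac{n!}{(n+d)!}\,\|h\|^2 .
\end{equation}

By a \emph{module} we mean a submodule $M\subseteq\cA_d\otimes\C^r$. It is \emph{graded} if it has homogeneous generators. Its closure in $H^2_d\otimes\C^r$ is $\overline M$. Let $\cP_n$ be the space of $\C^r$-valued polynomials of degree at most $n$, and let $\kappa=\dim(M)$ be the Krull dimension of the quotient by $M$. Thus
\begin{equation}\label{eq:hilb}
\dim\big(\cP_n/(M\cap\cP_n)\big)=O(n^\kappa).
\end{equation}
The constants implied by $\lesssim$ and $\approx$ depend only on $M$ and on auxiliary constants fixed along the way.

\subsection{Stable division}

\begin{definition}[Shalit \cite{Sh}]
A module $M$ has the \emph{stable division property} if there are $f_1,\ldots,f_k\in M$ and $C$ such that each $h\in M$ equals $\sum a_if_i$ for some $a_i\in\cA_d$ with $\sum\|a_if_i\|^2\le C\|h\|^2$.
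\end{definition}

The property was verified in \cite{Sh} for principal and monomial modules, for linear and zero dimensional ideals, and for homogeneous ideals in two variables. Biswas and Shalit \cite{BS} added the quasi homogeneous ideals in two variables, and Wang \cite{W} studied a weaker, asymptotic property. Two questions were left open in \cite{Sh}: whether all homogeneous ideals have the property, and whether any module lacks it.

We answer both. \emph{Every graded module has the stable division property} (Theorem \ref{thm:graded}), and \emph{there is an ideal in $\cA_9$ that does not} (Theorem \ref{thm:counter}).

\subsection{Essential normality}
Let $Z_j$ be multiplication by $z_j$, let $P$ be the projection onto $M^\perp$, and put $A_j=Z_j|_{\overline M}$ and $B_j=PZ_j|_{M^\perp}$. The Arveson--Douglas conjecture asserts that $[B_i,B_j^*]$ is in the Schatten class $\cL^p$ for $p>\kappa$. The main theorem of \cite{Sh}, Theorem 4.1 there, proves this for graded modules with stable division. By Theorem \ref{thm:graded}, that hypothesis always holds.

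The graded conjecture was proved very recently by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT1}. Both papers obtain the class $\cL^{\kappa,\infty}$, that is, singular values $s_k=O(k^{-1/\kappa})$. Neither proof goes through stable division. The closest statement is the lifting theorem \cite[Theorem E]{DFT1}. It bounds a vector of coefficients in a metric depending on the point and the degree, rather than the separate terms $a_if_i$.

For ungraded modules, Ding, Fang and Tang \cite{DFT2} proved the range $p>\kappa$. They reached the endpoint $\cL^{\kappa,\infty}$ for one explicit family of ideals, and pointed out that their general estimate does not give it. We prove that \emph{the endpoint holds for every module} (Theorem \ref{thm:endpoint}).

Several of our tools come from these papers. Compact families of rescaled modules appear in \cite{BD,DFT1}, and Lemma \ref{lem:local} is a variant of \cite[Theorem C]{DFT1}, in the tradition of Douady's privileged polydiscs. The plan of Section \ref{sec:ess} comes from \cite{DFT2}: isolate the boundary points where the rescaled module is not nearly invariant under normal translations, approximate $\bar z_j$ holomorphically there, and count with \eqref{eq:hilb}. Our contribution in that section is to carry out the plan with no loss in the exponent. To pass from local to global division we use Andersson's integral formula \cite{And}. The standard results that we quote are stated in the appendix.

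\section{Uniform local division}

Fix a module $M\neq0$. A \emph{filtered module} $N$ is a sequence of subspaces $N_{(n)}\subseteq\cP_n$ with $N_{(n)}+\sum_jz_jN_{(n)}\subseteq N_{(n+1)}$. We also write $N$ for their union. Let $\cX$ consist of the free module $(\cP_n)_n$ and of all filtered modules with $\dim N_{(n)}=\dim(M\cap\cP_n)$ for every $n$. With convergence in each Grassmannian, $\cX$ is compact and metrizable. It contains $M$ and is invariant under invertible affine changes of variables.

Given $m\ge d$ and $0\le q\le d$, let $E_q(N)$ be the finite dimensional space of forms
\[
\sum_{|I|=q}a_I(w)\,dz_I,\qquad a_I\in N_{(m-q)},
\]
where $w$ is a second variable in $\C^d$. Put $E_{-1}=\C^r$ and $E_{d+1}=0$. For an $E_q$-valued function $a(z)=a(z,w)$ we define an $E_{q-1}$-valued function $Da$. If $q\geq1$, then $Da=\iota a$, where $\iota$ is contraction with $\sum(z_j-w_j)\partial/\partial z_j$. If $q=0$, then $Da(z)=a(z,z)$. On $E_{-1}$ we set $D=0$. Thus $D$ is a matrix of polynomials in $z$, $D^2=0$, and $D$ commutes with affine changes made simultaneously in $z$ and $w$. This is an affine form of Beilinson's resolution.

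\begin{lemma}\label{lem:exact}
There is $m$ such that, for all $N\in\cX$, the sequence
\[
0\to E_d(N)[z]\xrightarrow{D}\cdots\xrightarrow{D}E_0(N)[z]\xrightarrow{D}N\to0
\]
is exact. In particular, $N_{(m)}$ generates $N$.
\end{lemma}

\begin{proof}
Homogenization identifies $N^h=\bigoplus N_{(n)}$ with a graded submodule of $S^r$, where $S=\C[z_0,\ldots,z_d]$. By (A1) there is $m\geq d$ with $\operatorname{Tor}^S(N^h,\C)_n=0$ for all $n>m$ and $N\in\cX$.

Let $C^n$ be the complex with terms $\Lambda^q\otimes N_{(n-q)}[z]$, $q\geq0$, and differential $\iota$. Up to sign, $C^n/C^{n-1}$ is the degree $n$ part of the Koszul complex of $N^h/z_0N^h$, tensored with $\C[z]$. Since $z_0$ is not a zero divisor on $N^h$, its homology is $\operatorname{Tor}^S(N^h,\C)_n\otimes\C[z]$. Hence $C^m$ has the same homology as $\bigcup_nC^n$. The latter is the Koszul complex of the regular sequence $(z_j-w_j)$ on $N[z]$, which resolves $N$.
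\end{proof}

We fix this $m$ for the rest of the paper.

\begin{lemma}\label{lem:local}
There is $R_0>1$ with the following properties, uniformly in $N\in\cX$.
\begin{enumerate}
\item If $q\geq0$ and $a:R_0\B\to E_q(N)$ is bounded and holomorphic, then $a=Db+s$ on $\B$, where $b:\B\to E_{q+1}(N)$ and $s:\B\to E_q(N)$ are holomorphic and
\[
\sup_\B|b|\lesssim\sup_{R_0\B}|a|,\qquad \sup_\B|s|\lesssim\sup_{R_0\B}|Da|.
\]
\item If $N^\nu\to N$, $f_\nu\in N^\nu$, $|f_\nu|\le1$ on $R_0\B$ and $f_\nu\to f$ pointwise there, then $f=Ds$ on $\B$ for a holomorphic $s:\B\to N_{(m)}$ with $|s|\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
First fix $N$. We begin with the rescaled $\ell^1$ division of \cite[Section 3]{Sh}. Choose a basis $(e_l)$ of each $E_q$. Order the terms $z^\alpha e_l$ lexicographically in $\alpha$, breaking ties by $l$. For each $q\geq0$ take a Groebner basis $g_i=Db_i$ of $D(E_q[z])$.

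Give $z^\alpha e_l$ the weight $\lambda^\alpha t_l$. Choosing first the $t_l$ and then $\lambda_1\gg\cdots\gg\lambda_d\gg1$, we arrange that in each $g_i$ the lower terms together have at most half the weighted $\ell^1$ norm of the leading term. For a term $u$ divisible by some $LT(g_i)$, choose one such $i$ and set
\[
Vu=(u/LT(g_i))\,b_i,\qquad Wu=u-DVu .
\]
On the other terms set $V=W=0$. Then $V$ is bounded and $W$ has norm at most $1/2$, so $\gamma=V(1-W)^{-1}$ is bounded. On polynomials $\gamma$ performs the division algorithm, so it preserves polynomials and $D\gamma D=D$. Put $\sigma=\gamma(1-\gamma D)$, with $\gamma=0$ on $E_d$. By Lemma \ref{lem:exact},
\[
D\sigma+\sigma D=1\quad\text{on }E_q[z],\quad q\ge0,
\]
and this extends to the weighted $\ell^1$ completions.

For $N'$ near $N$, identify $E_q(N')$ with $E_q(N)$ by orthogonal projection. The differential $D'$ of $N'$ is then close to $D$ in operator norm. So $T=D'\sigma+\sigma D'$ is within $1/2$ of the identity for $q\ge0$, and it commutes with $D':E_{q+1}\to E_q$. Therefore
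\[
a=D'(T^{-1}\sigma a)+T^{-1}\sigma D'a .
\]
Up to constants, the weighted $\ell^1$ norm lies between the supremum norms on $\B$ and on $3|\lambda|\B$. Covering $\cX$ by finitely many such neighborhoods gives (1).

For (2), write $f_\nu=Da_\nu$ by Lemma \ref{lem:exact}. By (1), $f_\nu=Ds_\nu$ with $|s_\nu|\lesssim1$ on $\B$. Now apply Montel's theorem.
\end{proof}

\section{Division with respect to the Bergman norm}

For $x\in\B$ put
\[
\rho(x)=1-|x|^2,\qquad k_x(w)=\frac{\rho(x)}{1-\ip wx},\qquad |v|_x^2=\frac{|v|^2}{\rho(x)}+\frac{|\ip vx|^2}{\rho(x)^2}.
\]
Let $B(x,\theta)=\{y:|y-x|_x<\theta\}$ and $d\tau=\rho^{-d-1}dV$. Fix $c_0>0$ so small that, for $y\in B(x,4c_0)$, the ratios $\rho(y)/\rho(x)$ and $|v|_y/|v|_x$ lie in $[1/2,2]$.

For a polynomial $f$ let $|f|_x=\sup_{B(x,1)}|f|$. Elements of $E_q$ are normed in the same way, with forms measured in the metric $|\cdot|_x$. For $w\in\B$ we have $|k_x(w)|\le2$ and $1+|w-x|_x\lesssim|k_x(w)|^{-1}$. Hence
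\begin{equation}\label{eq:growth}
|f(w)|\le C_n|k_x(w)|^{-n}|f|_x\qquad(f\in\cP_n,\ w\in\B).
\end{equation}
Finally, let
\[
\dist_U(g,N)=\inf_{f\in N}\sup_U|g-f|,\quad e_g(x)=\dist_{B(x,c_0)}(g,N),\quad g^*(x)=\sup_{B(x,c_0)}|g|.
\]

\begin{proposition}\label{prop:atoms}
Fix a sufficiently large integer $L$. For each $N\in\cX$ and each polynomial $g$ there are $p_{l,x}\in\cP_m$ and $f_{l,x}\in N_{(m)}$, continuous in $x$, such that $|p_{l,x}|_x\lesssim e_g(x)$, $|f_{l,x}|_x\lesssim g^*(x)$, and
\begin{equation}\label{eq:atoms}
g(w)=\sum_{l=0}^d\int_\B k_x(w)^{L+l}\big(p_{l,x}(w)+f_{l,x}(w)\big)\,d\tau(x),\qquad w\in\B.
\end{equation}
\end{proposition}

\begin{proof}
By affine invariance, Lemma \ref{lem:local} applies to the pair $B(x,\theta/R_0)\subset B(x,\theta)$ and the norms $|\cdot|_x$, with constants independent of $x$. Put $\theta_{-1}=c_0/4$ and $\theta_q=\theta_{q-1}/(4R_0^2)$. Take a partition of unity $(\chi_\nu)$ as in (A2), with $\chi_\nu$ supported in $B(x_\nu,\theta_d/100)$. We consider only tuples $(\nu_0,\ldots,\nu_q)$ whose supports have a common point.

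\smallskip
\noindent{\bf Claim.} For $0\le q\le d$ there are holomorphic maps $c^q_{\nu_0\ldots\nu_q}$ on $B(x_{\nu_0},\theta_q)$, with values in $E_q$ of the free module, such that
\[
Dc^0_\nu=g,\qquad Dc^{q+1}=(-1)^{q+1}\delta c^q\quad(q<d),
\]
where $\delta$ is the \v Cech coboundary. Moreover, each of them is a sum $c'+c''$, where $c''$ takes values in $E_q(N)$, and $|c'|_x\lesssim e_g(x)$, $|c''|_x\lesssim g^*(x)$ for every common point $x$ of the supports.

\smallskip
\noindent{\bf Proof of Claim.} Let $U=B(x_\nu,\theta_{-1})$. It lies in $B(x,c_0)$ for $x\in\operatorname{supp}\chi_\nu$. Choose $h_\nu$ in the uniform closure of $N$ on $U$ with $\sup_U|g-h_\nu|\le2\dist_U(g,N)$. Let $c'_\nu(z,w)=g(z)-h_\nu(z)$, and solve $Dc''_\nu=h_\nu$ by Lemma \ref{lem:local}(2).

Given $c^q$, the map $a=(-1)^{q+1}(\delta c^q)_{\nu_0\ldots\nu_{q+1}}$ is defined on $B(x_{\nu_0},\theta_q/4)$. It satisfies $Da=0$ and inherits a splitting $a'+a''$. Lemma \ref{lem:local}(1) for $N$ gives $a''=Db''+s$ with $|b''|_x\lesssim g^*(x)$. Since $Da''=-Da'$, it also gives $|s|_x\lesssim e_g(x)$. Now $D(a'+s)=0$, so the same lemma for the free module gives $a'+s=Db'$ with $|b'|_x\lesssim e_g(x)$. Taking $c^{q+1}=b'+b''$ proves the claim.

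\smallskip
Set $z=x$, and define forms in $x\in\B$ by
\[
U_q=\sum\chi_{\nu_0}\,\db\chi_{\nu_1}\wedge\cdots\wedge\db\chi_{\nu_q}\wedge c^q_{\nu_0\ldots\nu_q}(x,w).
\]
From $\sum\chi_\nu=1$ and $\sum\db\chi_\nu=0$ we get $\iota U_{q+1}=\db U_q$. Thus $U=\sum U_q$ is annihilated by the antiderivation $\nabla=\iota-\db$, and $U_0=g(w)$ at $x=w$. Let $s=\rho^{-1}\sum\bar x_jdx_j$. Since $\nabla^2=0$, the form
\[
G=(1+\nabla s)^{-L}=\big(k_x(w)^{-1}-\db s\big)^{-L}=\sum_{l=0}^d\binom{L+l-1}{l}k_x(w)^{L+l}(\db s)^l
\]
is also annihilated by $\nabla$. Its scalar part is $1$ at $x=w$.

For fixed $w$, the form $U$ and its first derivatives grow at most like a fixed power of $1/\rho$. So for large $L$ the form $U\wedge G$, extended by zero, is $C^1$ on $\C^d$. By (A3), $g(w)=(2\pi i)^{-d}\int U\wedge G$. The forms $\db\chi_\nu$ and $\db s$ are bounded in the metric $|\cdot|_x$, whose volume form is a multiple of $d\tau$. Splitting each $c^q$ as $c'+c''$ now gives \eqref{eq:atoms}.
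\end{proof}

By dilation, everything above holds on $R\B$ for $1\le R\le2$, with $\rho=R^2-|x|^2$ and $k_x(w)=\rho(x)/(R^2-\ip wx)$. Let $[N]$ be the closure of $N$ in $L^2(R\B)$.

\begin{proposition}\label{prop:weighted}
Let $\omega>0$ and $\psi$ be bounded continuous functions on $R\B$ such that, for a fixed $A$,
\begin{equation}\label{eq:moderate}
\omega(w)+|\psi(w)-\psi(x)|\lesssim|k_x(w)|^{-A}\omega(x)\qquad(x,w\in R\B).
\end{equation}
Then the following hold for $N\in\cX$.
\begin{enumerate}
\item For each polynomial $g$ there is $q\in g+[N]$ with $\|\omega q\|_{L^2}\lesssim\|\omega e_g\|_{L^2}$.
\item For each $b\in[N]$ there is $\beta\in[N]$ with $\|\psi b-\beta\|_{L^2}\lesssim\|\omega b\|_{L^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $L\geq A+m+d+2$, and let $\cK$ be the bounded operator in (A4). For bounded continuous $\phi$, the function $\int\phi(x)k_x^{L+l}f_{l,x}\,d\tau$ lies in $[N]$. Indeed, the integrals over compact sets do, and they converge in $L^2$ because \eqref{eq:growth} dominates them by a multiple of $\cK g^*$.

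For (1), let $q$ be the part of \eqref{eq:atoms} containing the $p_{l,x}$. Then $\omega|q|\lesssim\cK(\omega e_g)$.

For (2), let $\beta$ be the projection of $\psi b$ onto $[N]$. By density we may assume that $b\in N$, so that $e_b=0$. The function $\beta'=\sum_l\int\psi(x)k_x^{L+l}f_{l,x}\,d\tau$ lies in $[N]$, and $|\psi b-\beta'|\lesssim\cK(\omega b^*)$. By \eqref{eq:moderate}, $\omega\approx\omega(x)$ on $B(x,2c_0)$. So the mean value inequality gives $\|\omega b^*\|_{L^2}\lesssim\|\omega b\|_{L^2}$.
\end{proof}

\section{Stable division with respect to the $H^2$ norm}

\subsection{Graded modules}
Here $M$ is graded, and $M_m$ is its homogeneous part of degree $m$. Expanding the polynomials $f_{l,x}$ in a fixed basis may produce terms much larger than their sum. The next lemma supplies generators for which this does not happen.

\begin{lemma}\label{lem:wronski}
There are finitely many homogeneous $f_i\in M$ with the following property. For every Euclidean ball $O\subset\C^d$, each $F\in M_m$ can be written as $\sum a_if_i$, where the $a_i$ have bounded degree, depend linearly on $F$, and satisfy $\sup_O|a_if_i|\lesssim\sup_O|F|$.
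\end{lemma}

\begin{proof}
For $j=(\alpha,s)$ with $|\alpha|\le m$ and $1\le s\le r$, put $|j|=|\alpha|$, and let $\ell_j(y)F$ be the $s$-th component of $\partial^\alpha F(y)$. If $O$ has radius $t$, then scaling and finite dimensionality give
\begin{equation}\label{eq:jets}
\sup_O|F|\approx\max_jt^{|j|}|\ell_j(y)F|\qquad(y\in\overline O,\ F\in\cP_m).
\end{equation}
Fix a basis $F_1,\ldots,F_n$ of $M_m$. For $J=(j_1,\ldots,j_n)$ put $|J|=\sum|j_a|$, and form the generalized Wronskian
\[
W_J(y)=\det\big(\ell_{j_a}(y)F_b\big)_{a,b}.
\]
Let $G_{J,a}(y,w)$ be this determinant with row $a$ replaced by $(F_b(w))_b$. Our generators are the nonzero polynomials among
\[
f_{J,a,\beta}(w)=(\partial_y^\beta G_{J,a})(w,w).
\]
They are finite in number, they are homogeneous, and they belong to $M$.

Given $O$, choose $J$ and $y_0\in\overline O$ so that $t^{|J|}|W_J(y_0)|$ is maximal. The maximum is positive by \eqref{eq:jets}. We have $\ell_j(y)G_{J,a}(y,\cdot)=W_{J'}(y)$, where $J'$ is $J$ with $j_a$ replaced by $j$. So maximality and \eqref{eq:jets} yield
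\[
\sup_{O\times O}|G_{J,a}|\lesssim t^{|j_a|}|W_J(y_0)|.
\]
As $G_{J,a}$ has bounded degree, $t^{|\beta|}\partial^\beta_yG_{J,a}$ obeys the same bound. Cramer's rule, followed by Taylor's formula in $y$ about the point $w$, gives
\[
F(w)=\sum_a\frac{\ell_{j_a}(y_0)F}{W_J(y_0)}\,G_{J,a}(y_0,w)
=\sum_{a,\beta}\frac{\ell_{j_a}(y_0)F}{W_J(y_0)}\,\frac{(y_0-w)^\beta}{\beta!}\,f_{J,a,\beta}(w).
\]
On $O$, each term is $\lesssim t^{|j_a|}|\ell_{j_a}(y_0)F|\lesssim\sup_O|F|$.
\end{proof}

Add a homogeneous basis of $M\cap\cP_m$ to these generators, and call the resulting list $f_1,\ldots,f_k$.

\begin{lemma}\label{lem:box}
For every $x\in\B$, each $f\in M\cap\cP_m$ can be written as $\sum a_if_i$, where the $a_i$ have bounded degree, depend linearly on $f$, and satisfy $|a_if_i|_x\lesssim|f|_x$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(x)$. Expanding $f$ in the added basis gives terms of size $\lesssim\rho^{-m}|f|_x$. So we may assume that $\rho$ is small.

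Let $v(w)=\ip wx/|x|^2$, so that $|v-1|\lesssim\rho$ on $B(x,1)$. If $f^{(j)}\in M$ are the homogeneous parts of $f$, then
\[
v^mf\Big(\frac{(1+\lambda)w}{v}\Big)=\sum_{i=0}^m\lambda^iF_i(w),\qquad F_i=\sum_j\binom jiv^{m-j}f^{(j)}\in M_m.
\]
Let $O\supseteq B(x,1)$ be the Euclidean ball of radius $\sqrt\rho$ about $x$. For $w\in O$, the vector $w/v-x$ is orthogonal to $x$ and has length $\lesssim\sqrt\rho$. Hence $(1+\lambda)w/v\in B(x,C)$ when $|\lambda|\le\rho$, and Cauchy's estimate gives $\sup_O|F_i|\lesssim\rho^{-i}|f|_x$.

Choose polynomials $Y,Y'$ in one variable with $Y(v)v^m+Y'(v)(v-1)^m=1$. Taking $\lambda=v-1$ above, we obtain
\[
f=Y(v)\sum_i(v-1)^iF_i+Y'(v)(v-1)^mf .
\]
Apply Lemma \ref{lem:wronski} to each $F_i$, and expand the last $f$ in the added basis. The powers of $v-1$ cancel the negative powers of $\rho$.
\end{proof}

\begin{theorem}\label{thm:graded}
Every graded submodule of $\cA_d\otimes\C^r$ has the stable division property.
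\end{theorem}

\begin{proof}
Let $h\in M$ be homogeneous of degree $n$. Apply Proposition \ref{prop:atoms} with $N=M$ and $g=h$, so that all $p_{l,x}$ vanish. By Lemma \ref{lem:box}, $f_{l,x}=\sum_ia_{i,l,x}f_i$. The linear maps built in that lemma at one point also serve in a neighborhood of it, so we may take $a_{i,l,x}$ measurable in $x$. Its coefficients grow at most like a fixed power of $1/\rho(x)$. For large $L$, the functions
\[
b_i=\sum_l\int_\B k_x^{L+l}a_{i,l,x}\,d\tau(x)
\]
are therefore holomorphic on $\B$. We have $h=\sum b_if_i$, and $|b_if_i|\lesssim\cK h^*$ by \eqref{eq:growth}. Hence $\|b_if_i\|_{L^2(\B)}\lesssim\|h\|_{L^2(\B)}$.

Let $a_i$ be the homogeneous part of $b_i$ of degree $n-\deg f_i$. Then $h=\sum a_if_i$, and $a_if_i$ is an orthogonal projection of $b_if_i$ in $L^2(\B)$. By \eqref{eq:norms}, $\|a_if_i\|\lesssim\|h\|$, uniformly in $n$. For general $h\in M$, add the decompositions of its homogeneous parts and use orthogonality.
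\end{proof}

\subsection{An ideal without stable division}
The example rests on an inequality in one variable.

\begin{lemma}\label{lem:onevar}
Let $u=\sum u_n\lambda^n$ and $v=\sum v_n\lambda^n$ be nonzero polynomials such that the rational function $v/u$ has degree at most $n_0$. Then
\[
|u(1)v(1)|\le C(n_0)\sum_n\big((n+1)^2|u_n|^2+(n+1)|v_n|^2\big).
\]
\end{lemma}

\begin{proof}
Normalize the sum to be $1$, and regard $u,v$ as functions of $t=1-\lambda\in[0,1]$. By Cauchy--Schwarz, $|u'|\le t^{-1/2}$ and $|v'|\le t^{-1}$. So $|u|\le3$ and $|v|\le\log(e/t)$. Put $p=uv$ and $E=t(v'/v-u'/u)$. Then
\[
p'=2u'v+pE/t,\qquad \int_0^1|u'v|\,dt\le C_1,\qquad |pE|\le C_1,
\]
with an absolute constant $C_1\geq1$. Also $E=\sum\pm t/(t-a_i)$, with at most $2n_0$ terms.

Suppose that $|p|>2C_1$ at $t=0$. Since $|p|\le1$ at $t=1$, there is a first $t_0$ with $|p(t_0)|=2C_1$. On $(0,t_0)$ we have $|E|\le1/2$, and therefore
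\[
|E|=\dist(E,\mathbb Z)\le\sum_i\min\Big(1,\frac{\min(t,|a_i|)}{|t-|a_i||}\Big).
\]
By scaling, the integral of each summand against $dt/t$ is at most an absolute constant. Gronwall's inequality on $(0,t_0)$ now bounds $|p|$ at $t=0$ in terms of $n_0$.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $s=z_1^2+\cdots+z_7^2$. The ideal
\[
I=\big\langle\, y_1^2,\ y_1y_2,\ (1-s)y_1,\ y_2^2+z_1^5y_1\,\big\rangle\subset\C[z_1,\ldots,z_7,y_1,y_2]
\]
does not have the stable division property in $H^2_9$.
\end{theorem}

\begin{proof}
For $g\in I$, let $u_g(z)$ and $v_g(z)$ be the coefficients of $y_1$ and $y_2^2$. The coefficients of $1$ and $y_2$ vanish, so $u_{ag}=a(z,0)u_g$ and $v_{ag}=a(z,0)v_g$. Checking the generators, we see that $u_g=x_1^5v_g$ on the real unit sphere $S^6\subset\mathbb R^7$.

The reproducing kernel of the degree $n$ part of $H^2_7$ is $\ip zw^n$, and $\int_{S^6}|x_1|^n\approx(n+1)^{-3}$. So Schur's test gives $\|p\|^2_{L^2(S^6)}\lesssim(n+1)^{-3}\|p\|^2$ for $p(z)$ homogeneous of degree $n$. Also $\|y_1p\|^2=\|p\|^2/(n+1)$ and $\|y_2^2p\|^2\approx\|p\|^2/(n+1)^2$. In terms of homogeneous parts, it follows that
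\begin{equation}\label{eq:slices}
\int_{S^6}\sum_n\big((n+1)^2|u_g^{(n)}|^2+(n+1)|v_g^{(n)}|^2\big)\lesssim\|g\|^2 .
\end{equation}

Fix $f\in I$ and let $g=af$. For $x\in S^6$, consider the polynomials $u_g(\lambda x)$ and $v_g(\lambda x)$ in $\lambda$. Either one of them is zero, or their ratio has degree at most $\deg f$. By Lemma \ref{lem:onevar} and \eqref{eq:slices},
\begin{equation}\label{eq:trace}
\int_{S^6}|x_1|^5|v_g|^2=\int_{S^6}|u_gv_g|\le C\|g\|^2,
\end{equation}
where $C$ depends on $f$ but not on $a$. The left side is the square of a seminorm. So if $I$ had stable division, \eqref{eq:trace} would hold for all $g\in I$ with a single constant.

Let $\phi_L=(\sum_{l=1}^Ls^l/l)/(\sum_{l=1}^L1/l)$. Since $\phi_L-1$ is divisible by $1-s$, and $(1-s)y_2^2\in I$, we have
\[
g=z_2^n(z_1^5y_1+\phi_Ly_2^2)\in I .
\]
Applying the Laplacian $l$ times to $s^l$ gives $\|s^l\|^2=\prod_{i=1}^l\frac{2i+5}{2i-1}\approx l^3$. Thus $\|s^ly_2^2\|^2\approx l$, and $\|\phi_Ly_2^2\|^2\approx1/\log L\to0$. On $S^6$ we have $v_g=x_2^n$ for every $L$. Letting $L\to\infty$ in \eqref{eq:trace}, we would get
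\[
n^{-11/2}\approx\frac{\Gamma(n+\frac12)}{\Gamma(n+6)}\approx\int_{S^6}|x_1|^5x_2^{2n}\le C\|z_1^5z_2^ny_1\|^2\approx n^{-6},
\]
which is false for large $n$.
\end{proof}

\section{Essential normality without stable division}\label{sec:ess}

For graded modules, the next theorem is the estimate that Shalit derives from stable division in \cite[Theorem 4.1]{Sh}. In spite of Theorem \ref{thm:counter}, it holds in general.

\begin{theorem}\label{thm:estimate}
For every submodule $M\subseteq\cA_d\otimes\C^r$ there is $C$ such that
\[
\|PZ_j^*h\|\le Cn^{-1/2}\|h\|\qquad(1\le j\le d,\ n\geq1)
\]
whenever $h\in M$ has no terms of degree less than $n$.
\end{theorem}

The proof uses the function
\[
\mu(x,y)=\big||x|^2+|y|^2-2\ip xy\big|^{1/2}+\big||x|^2-|y|^2\big|^{1/2}.
\]
This is a metric on $\C^d$. Indeed, $b(x,y)=|x|^2+|y|^2-2\ip xy$ satisfies $\re b(x,y)=|x-y|^2$ and $b(x,z)=b(x,y)+b(y,z)+2\ip{x-y}{y-z}$. Expanding inner products also gives
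\begin{gather}
\mu(x,y)^2\approx|x-y|^2+|\ip{x-y}x|,\label{eq:mu1}\\
|R^2-\ip yx|\approx R^2-|x|^2+\mu(x,y)^2\qquad(|x|,|y|\le R).\label{eq:mu2}
\end{gather}
Put $Q(x,\delta)=\{y:\mu(x,y)^2<\delta\}$. By \eqref{eq:mu1} and the Schwarz lemma, a holomorphic $f$ with $|f|\le1$ on $Q(x,\delta)$ satisfies
\begin{equation}\label{eq:cauchy}
|\partial_vf(x)|\lesssim\frac{|v|}{\sqrt\delta}+\frac{|\ip vx|}\delta,\qquad |f(y)-f(x)|\lesssim\frac{\mu(x,y)}{\sqrt\delta}\quad(y\in Q(x,\delta)),
\end{equation}
where $\partial_v=\sum v_i\partial_i$. For $\zeta\in\Sp$ and $\delta\le1$, the set $Q(\zeta,\delta)$ has volume $\approx\delta^{d+1}$ and meets $\Sp$ in a set of area $\approx\delta^d$.

\subsection{Good boundary points}
For $\zeta\in\Sp$ and $0<\delta\le1$ let
\[
A_{\zeta,\delta}(u)=\zeta+\sqrt\delta\,u+(\delta-\sqrt\delta)\ip u\zeta\zeta .
\]
Let $\Pi$ be the orthogonal projection of $\cP_m$ onto $(M\cap\cP_m)\circ A_{\zeta,\delta}$, and put
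\[
\eta(\zeta,\delta)=\|(1-\Pi)\partial_\zeta\Pi\|.
\]
Where $\eta$ is small, closeness to $M$ propagates from the inside of the ball across the sphere.

\begin{lemma}\label{lem:three}
Given $C_0\geq1$, there are an integer $K\geq1$ and $\delta_*>0$ with the following property. For each $t>0$ there are $\eta_0,C>0$ such that, if $\delta\le\delta_*$ and $\eta(\zeta,\delta)<\eta_0$, then all polynomials $g$ satisfy
\[
\dist_{Q(\zeta,C_0\delta)}(g,M)\le t\dist_{Q'}(g,M)+C\dist_{Q'\cap(1-\delta)\B}(g,M),
\]
where $Q'=Q(\zeta,2^KC_0\delta)$.
\end{lemma}

\begin{proof}
Write $A=A_{\zeta,\delta}$, and choose $b$ with $Q(\zeta,C_0\delta)\subseteq A(b\B)$. Let $U_\zeta=-T\zeta+2R_0b\B$. Since $|Au|^2\le|1+\delta\ip u\zeta|^2+\delta|u|^2$, we can choose $T\ge2R_0b$ and $\delta_*$ so that $A(U_\zeta)\subseteq(1-\delta)\B$. Then choose $K$ with $A(4T\B)\subseteq Q'$.

Suppose that the assertion fails for some $t$. Rescale by $A$, normalize, subtract elements of the module, and pass to a subsequence. We obtain $N^\nu\to N$ in $\cX$, points $\zeta_\nu\to\zeta$ with $\partial_\zeta N_{(m)}\subseteq N_{(m)}$, and polynomials $g_\nu$ such that
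\[
\sup_{4T\B}|g_\nu|\le2,\qquad\dist_{b\B}(g_\nu,N^\nu)>t,\qquad\dist_{U_{\zeta_\nu}}(g_\nu,N^\nu)\to0 .
\]
We may assume that $g_\nu\to g$ locally uniformly on $4T\B$.

By Lemma \ref{lem:local}(2), on $-T\zeta+2b\B$ the function $g$ is a combination of elements of $N_{(m)}$ with holomorphic coefficients. The space $N_{(m)}$ is invariant under $\partial_\zeta$, and hence under translation by $T\zeta$. So each term of the series
\[
g(u)=\sum_l\frac{T^l}{l!}(\partial^l_\zeta g)(u-T\zeta)
\]
is such a combination on $2b\B$. The series converges uniformly on $b\B$, whence $\dist_{b\B}(g,N)=0$. Each element of $N$ is a limit of elements of $N^\nu$ of bounded degree. Thus $\dist_{b\B}(g_\nu,N^\nu)\to0$, a contradiction.
\end{proof}

\subsection{Bad boundary points}
Fix $\eta_0>0$. For $0<\eps\le1$ let
\[
\Sigma_\eps=\{\xi\in\Sp:\eta(\xi,\delta)\geq\eta_0\text{ for some }\delta\le\eps\}.
\]

\begin{lemma}\label{lem:scales}
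Fix $\vartheta>0$. For $\zeta\in\Sp$, let $I$ be the set of $s\in[\eps,2]$ for which some $\xi\in\Sigma_\eps$ has $|1-\ip\xi\zeta|=s$ and $|\im\ip\xi\zeta|\geq\vartheta s$. The number of intervals $[2^{-i},2^{1-i}]$ that meet $I$ is bounded independently of $\zeta$ and $\eps$.
\end{lemma}

\begin{proof}
All the conditions involved are semialgebraic. By (A5) we can choose such a point $\xi(s)$, and $\delta(s)\le\eps$ with $\eta(\xi,\delta)\ge\eta_0$, semialgebraically in $(s,\zeta,\eps)$. Let $\Pi(s)$ be the corresponding projection, and write
\[
\xi-\zeta=\sqrt s\,v(s),\qquad\im\ip\xi\zeta=s\,a(s).
\]
Then $|v|\le\sqrt2$ and $\vartheta\le|a|\le1$. By (A5), $I$ is a union of boundedly many points and intervals on which the real coordinates of $v$, $a$, $\delta/\eps$ and $\Pi$ are $C^1$ and monotone. These functions are bounded, so their derivatives are bounded in $L^1(I)$. It remains to bound $\int_Ids/s$.

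Let $A=A_{\xi(s),\delta(s)}$, with linear part $\Lambda$. Then $(f\circ A)'=X(f\circ A)$, where $X$ is the affine vector field $u\mapsto\Lambda^{-1}(\xi'+\Lambda'u)$. As an operator on $\cP_m$,
\[
X=\delta^{-1}\ip{\xi'}\xi\,\partial_\xi+O\big(\delta^{-1/2}|\xi'|+|\delta'|/\delta\big).
\]
Differentiating $\Pi(f\circ A)=f\circ A$ for $f\in M\cap\cP_m$ gives $(1-\Pi)X\Pi=\Pi'\Pi$. Hence
\[
\eta_0|\ip{\xi'}\xi|\lesssim\eps\|\Pi'\|+|\delta'|+\sqrt\eps\,|\xi'|.
\]
On the other hand, $\im\ip{\xi'}\xi=a+sa'+s\im\ip{v'}v$, and $|\xi'|\lesssim s^{-1/2}+s^{1/2}|v'|$. Since $s\ge\eps$, we conclude that
\[
\frac\vartheta s\lesssim|a'|+|v'|+\|\Pi'\|+\frac{|\delta'|}\eps+\frac{\sqrt\eps}{s^{3/2}} .
\]
The right side has bounded integral over $I$.
\end{proof}

Let $\Sigma$ be $\Sigma_\eps$ with one point of $\Sp$ adjoined, so that it is not empty. Lemma \ref{lem:scales} remains true for $\Sigma$.

\begin{lemma}\label{lem:F}
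For each $j$ there is a holomorphic $F$ on $(1+\eps)\B$ such that $\varphi=\bar z_j-F$ satisfies there, uniformly in $\eps$,
\[
|\varphi(z)|\lesssim\sqrt\eps+\mu(z,\Sigma),\qquad|\varphi(z)-\varphi(y)|\lesssim\mu(z,y).
\]
\end{lemma}

\begin{proof}
Put $\Delta(z)=\eps+\mu(z,\Sigma)^2$. Let $\Omega$ be the union of the sets $Q(y,c\Delta(y))$ over $|y|<1+\eps$. By \eqref{eq:mu1},
\begin{equation}\label{eq:diff}
|\ip{z-y}\xi|\lesssim\mu(z,y)\big(\mu(z,y)+\mu(y,\xi)\big).
\end{equation}
For small $c$ we have $\Delta\approx\Delta(y)$ on $Q(y,c\Delta(y))$, and \eqref{eq:mu2} and \eqref{eq:diff} give
\begin{equation}\label{eq:denom}
|1+4\delta-\ip z\xi|\approx\delta+\mu(z,\xi)^2\qquad(z\in\Omega,\ \xi\in\Sigma,\ \delta\geq\eps).
\end{equation}

\smallskip
\noindent{\bf 1. A holomorphic function of size $1/\Delta$.}
For each $\delta\in2^{\mathbb Z}$ with $\delta\ge\eps$, take a maximal $\sqrt\delta$-separated subset $\Sigma^\delta$ of $(\Sigma,\mu)$, and set
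\[
G_\delta(z)=\sum_{\xi\in\Sigma^\delta}\Big(\frac{\delta}{1+4\delta-\ip z\xi}\Big)^{d+2}.
\]
At most $C(1+s/\delta)^d$ points of $\Sigma^\delta$ lie in $Q(z,s)$. So for $z\in\Omega$, the terms with $\mu(z,\xi)^2\ge s$ have total modulus $\lesssim(\delta/(\delta+s))^2$. In particular, $|G_\delta|\lesssim\min(1,\delta/\Delta)^2$ on $\Omega$.

Let $\zeta\in\Sigma$. By Lemma \ref{lem:scales}, all but boundedly many $\delta$ satisfy $\vartheta\delta\geq\eps$ and $I\cap[\vartheta\delta,\delta/\vartheta]=\emptyset$. For these $\delta$, the terms of $G_\delta(\zeta)$ with $|1-\ip\zeta\xi|\le\delta/\vartheta$ have argument $O(\vartheta)$. By maximality of $\Sigma^\delta$, one of them has modulus at least $5^{-d-2}$. The other terms contribute $O(\vartheta^2)$. Fixing $\vartheta$ small, we get $\re G_\delta(\zeta)\geq c_1>0$ for these $\delta$.

Given $z\in\Omega$, choose $\zeta\in\Sigma$ with $\mu(z,\zeta)^2\le\Delta=\Delta(z)$. For $\delta\geq\Delta$, \eqref{eq:diff} and \eqref{eq:denom} give $|G_\delta(z)-G_\delta(\zeta)|\lesssim(\Delta/\delta)^{1/2}$. So for $0<\gamma\le1$ the function $H=\sum_\delta\delta^{-\gamma}G_\delta$ satisfies
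\[
\re H(z)\geq c_1\sum_{\delta\geq\Delta}\delta^{-\gamma}-C\Delta^{-\gamma}\geq\Big(\frac{c_1}{2\gamma}-C\Big)\Delta^{-\gamma},
\]
with $C$ independent of $\gamma$. Fix $\gamma$ small. Then $\re H\approx|H|\approx\Delta^{-\gamma}$. Hence $\Phi=H^{1/\gamma}$ is holomorphic on $\Omega$, and $|\Phi|\approx1/\Delta$.

\smallskip
\noindent{\bf 2. The function $F$.}
Let $|y|<1+\eps$ and $0\le s\le1$. For $|\lambda|\le1$ we have $|1-s\lambda|\gtrsim|1-\lambda|+1-s$. So \eqref{eq:denom} with $\delta=\eps$ gives $\Delta(sy)\gtrsim\Delta(y)+1-s$. If $c'$ is small and $z\in Q(y,c'\Delta(y))$, it follows that $Q(sz,c'\Delta(sy))\subseteq Q(sy,c\Delta(sy))$. For such $z$ define
\[
F(z)=\frac1{\Phi(z)}\int_0^1(\partial_j\Phi)(sz)\,ds .
\]
With $v=e_j-\bar z_jz$, we have
\[
\Phi(z)\big(F(z)-\bar z_j\big)=\int_0^1(\partial_v\Phi)(sz)\,ds-\bar z_j\Phi(0).
\]
Here $|\ip v{sz}|\lesssim|1-|z|^2|\lesssim\Delta(y)$, so $|\partial_v\Phi(sz)|\lesssim\Delta(sy)^{-3/2}$ by \eqref{eq:cauchy}. Integrating in $s$, we find that $|F(z)-\bar z_j|\lesssim\Delta(y)^{1/2}$ on $Q(y,c'\Delta(y))$.

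This proves the first estimate, and the first implies the second when $\mu(z,y)^2\geq c'\Delta(y)$. In the remaining case, apply \eqref{eq:cauchy} to $F-\bar y_j$ on $Q(y,c'\Delta(y))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:estimate}}
Put
\[
\delta_l=2^{-l},\qquad\B_l=(1+\delta_l)\B,\qquad\rho_l(x)=(1+\delta_l)^2-|x|^2 .
\]
Write $\|\cdot\|_l$ for the norm of $L^2(\B_l)$, and $[M]_l$ for the closure of $M$ there. Call $\{0<\rho_l\le6\delta_l\}$ the \emph{collar} of $\B_l$. Fix $C_0$ so that, for large $l$ and $x$ in the collar, the set $B(x,c_0)$ formed relative to $\B_l$ lies in $Q(x/|x|,C_0\delta_l)$. Take $K$ from Lemma \ref{lem:three}, and then take $\eta_0$ corresponding to $t=2^{-Kd}$.

We may assume that $n=2^{l_0}$ with $l_0$ large. Put $\eps=1/n$, and let $\Sigma$, $F$, $\varphi$ be as above. Let $g_l$ be the part of $h$ of degree less than $2^l$, and let $h_l=g_l-g_{l-1}$. Then $g_l=0$ for $l\le l_0$, and $g_l=h$ for large $l$. By \eqref{eq:norms}, $\|h_l\|^2_l\approx\delta_l^d\|h_l\|^2$. Sums over $l$ below run over $l>l_0$.

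\smallskip
\noindent{\bf 1. The truncations are close to $M$ at good points.}
For $\zeta\in\Sp$ put $D_l(\zeta)=\dist_{Q(\zeta,C_0\delta_l)}(g_l,M)$. With $Q'=Q(\zeta,C_0\delta_{l-K})$, let
\[
r_l(\zeta)=\sup_{Q'}|g_l-g_{l-K}|+\sup_{Q'\cap(1-\delta_l)\B}|h-g_l| .
\]
Since $h\in M$, Lemma \ref{lem:three} gives
\[
D_l\le2^{-Kd}D_{l-K}+Cr_l\qquad\text{on }\Sp\setminus\Sigma .
\]
The mean value inequality, Fubini's theorem and \eqref{eq:norms} give
\[
\delta_l\int_\Sp r_l^2\lesssim\|g_l-g_{l-K}\|^2_{L^2((1+C\delta_l)\B)}+\|h-g_l\|^2_{L^2(\B)}\lesssim\sum_{i>l-K}\delta_i^d\|h_i\|^2 .
\]
So $\sum_l\delta_l^{1-d}\int_\Sp r_l^2\lesssim\|h\|^2$. In the corresponding weighted norm, the map $(D_l)\mapsto(2^{-Kd}D_{l-K})$ has norm at most $1/2$. Since $D_l=0$ for $l\le l_0$ and for large $l$, we may absorb this term, and we obtain
\begin{equation}\label{eq:good}
\sum_l\delta_l^{1-d}\int_{\Sp\setminus\Sigma}D_l^2\lesssim\|h\|^2 .
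\end{equation}

\smallskip
\noindent{\bf 2. Discarding the bad points.}
Let $\Gamma=\{z\in\B_{l_0}:\mu(z,\Sigma)\ge2\sqrt{C_0\eps}\}$, which contains $0$. Put
\[
\psi(z)=\varphi(z)\min\Big(1,\big(\eps^{-1/2}\mu(z,\Sigma)-2\sqrt{C_0}\big)_+\Big).
\]
Then $\psi$ vanishes off $\Gamma$. By Lemma \ref{lem:F}, $|\psi-\varphi|\lesssim\sqrt\eps$ and $|\psi(z)-\psi(y)|\lesssim\mu(z,y)$. On $\B_l$ define
\[
\omega_l=\rho_l^{1/2}\Big(\frac{\rho_l}{\rho_l+\mu(\cdot,\Gamma)^2}\Big)^d .
\]
Note that $\omega_l\le\omega_{l-1}$.

We check \eqref{eq:moderate} with $A=d+\frac12$. Let $s=\rho_l(x)/|k_x(w)|$. By \eqref{eq:mu2}, each of $\rho_l(x)$, $\rho_l(w)$ and $\mu(x,w)^2$ is $\lesssim s$. Also $\psi(w)=\psi(x)=0$ unless $\mu(x,\Gamma)^2\lesssim s$. Therefore
\[
\omega_l(w)+|\psi(w)-\psi(x)|\lesssim s^{1/2}\Big(\frac s{s+\mu(x,\Gamma)^2}\Big)^d\lesssim\Big(\frac s{\rho_l(x)}\Big)^{d+1/2}\omega_l(x),
\]
as required.

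Let $e_l$ be the function $e_{g_l}$, formed for $M$ relative to $\B_l$. We claim that
\begin{equation}\label{eq:total}
\sum_l\delta_l^{-d}\big(\|\omega_lh_l\|_l^2+\|\omega_le_l\|_l^2\big)\lesssim\eps\|h\|^2 .
\end{equation}
Integration in polar coordinates gives $\|\omega_lh_l\|_l^2\le\int_{\B_l}\rho_l|h_l|^2\lesssim\delta_l^{d+1}\|h_l\|^2$, which handles the first term. For the second we divide $\B_l$ into three parts.
\begin{itemize}
\item Off the collar, $B(x,2c_0)\subseteq\B$ and $e_l\le(h-g_l)^*$. This part contributes to $\|\omega_le_l\|_l^2$ at most a multiple of $\int_\B\rho_l|h-g_l|^2\lesssim\delta_l\sum_{i>l}\delta_i^d\|h_i\|^2$.
\item In the collar with $x/|x|\notin\Sigma$, we have $e_l(x)\le D_l(x/|x|)$. The contribution is $\lesssim\delta_l^2\int_{\Sp\setminus\Sigma}D_l^2$.
\item In the collar with $x/|x|\in\Sigma$, we have $\mu(x,\Gamma)^2\geq\eps$, so $\omega_l^2\lesssim\delta_l(\delta_l/\eps)^{2d}$. Also $e_l\le g_l^*$ and $\|g_l\|_l^2\lesssim\eps^d\|h\|^2$. The contribution is $\lesssim\delta_l^{d+1}(\delta_l/\eps)^d\|h\|^2$.
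\end{itemize}
Multiplying by $\delta_l^{-d}$ and summing, with \eqref{eq:good} and $\delta_l\le\eps$, proves \eqref{eq:total}.

\smallskip
\noindent{\bf 3. Summation.}
By Proposition \ref{prop:weighted}(1) there is $q_l\in g_l+[M]_l$ with $\|\omega_lq_l\|_l\lesssim\|\omega_le_l\|_l$. In particular $q_l=0$ for $l=l_0$ and for large $l$. Put
\[
b_l=h_l-q_l+q_{l-1}\in[M]_l .
\]
Apply Proposition \ref{prop:weighted}(2) to $M$ and to the free module. We get $\beta_l\in[M]_l$ and holomorphic $v_l\in L^2(\B_l)$ with
\[
\|\psi b_l-\beta_l\|_l\lesssim\|\omega_lb_l\|_l,\qquad\|\psi q_l-v_l\|_l\lesssim\|\omega_lq_l\|_l .
\]
The function $u_l=(Z_j^*-F)h_l-v_l+v_{l-1}-\beta_l$ is holomorphic on $\B_l$, and it is zero for large $l$. It can be rewritten as
\[
u_l=(Z_j^*-\bar z_j)h_l+(\varphi-\psi)h_l+(\psi b_l-\beta_l)+(\psi q_l-v_l)-(\psi q_{l-1}-v_{l-1}).
\]

To bound the first term, recall that $Z_j^*z^\alpha=|\alpha|^{-1}\partial_jz^\alpha$. The functions $(Z_j^*-\bar z_j)z^\alpha$ are mutually orthogonal in $L^2(\B_l)$. For $R=1+\delta_l$ and $|\alpha|=\nu\geq2^{l-1}$, \eqref{eq:norms} gives
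\[
\frac{\|(Z_j^*-\bar z_j)z^\alpha\|_l^2}{\|z^\alpha\|_l^2}=\frac{R^2(\alpha_j+1)}{\nu+d+1}-\frac{2\alpha_j}\nu+\frac{\alpha_j(\nu+d)}{R^2\nu^2}\lesssim\delta_l .
\]
So the first two terms of $u_l$ have norm $\lesssim\sqrt\eps\,\|h_l\|_l$. The others are controlled by \eqref{eq:total}, since $\omega_l\le\omega_{l-1}$. Hence
\[
\sum_l\delta_l^{-d}\|u_l\|_l^2\lesssim\eps\|h\|^2 .
\]

The sum $\sum_l((\nu+1)\delta_l)^d(1+\delta_l)^{-2\nu}$ is bounded uniformly in $\nu\geq0$. So \eqref{eq:norms} and the Cauchy--Schwarz inequality, applied in each degree $\nu$, give
\[
\Big\|\sum_lu_l\Big\|^2\lesssim\sum_l\delta_l^{-d}\|u_l\|_l^2\lesssim\eps\|h\|^2 .
\]
Finally, $\sum u_l=Z_j^*h-Fh-\sum\beta_l$. By \eqref{eq:norms}, each $\beta_l$ lies in $\overline M$. So does $Fh$, because $F$ is holomorphic near $\overline\B$. Thus $\|PZ_j^*h\|\lesssim\sqrt\eps\,\|h\|$. \qed

\subsection{The endpoint}

\begin{theorem}\label{thm:endpoint}
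Let $M\subseteq\cA_d\otimes\C^r$ be any submodule with $\kappa=\dim(M)\geq1$. Then, for all $i,j$,
\[
[P,Z_j]\in\cL^{2\kappa,\infty},\qquad[B_i,B_j^*]\in\cL^{\kappa,\infty},\qquad[A_i,A_j^*]\in\cL^{d,\infty}.
\]
\end{theorem}

\begin{proof}
Let $\pi_n$ be the projection onto $\cP_{n-1}$, and let $c_n$ be the codimension of $M\cap\cP_{n-1}$ in $\cP_{n-1}$. Then $c_n\lesssim n^\kappa$ by \eqref{eq:hilb}, and $\dim P(\cP_{n-1})\le c_n$.

The subspace $Y=\{h\in\overline M:\pi_nh\in M\}$ is closed and has codimension at most $c_n$ in $\overline M$. Hence $Y\cap M$ is dense in $Y$. For $h\in Y\cap M$, Theorem \ref{thm:estimate} applies to $h-\pi_nh$. So $PZ_j^*(1-\pi_n)$ has norm $\lesssim n^{-1/2}$ on $Y$, while $PZ_j^*\pi_n$ has rank at most $c_n$. It follows that $T_j=PZ_j^*(1-P)$ satisfies $s_{2c_n+1}(T_j)\lesssim n^{-1/2}$. Thus $[P,Z_j]=-T_j^*\in\cL^{2\kappa,\infty}$.

The operator $[Z_i,Z_j^*]$ preserves degrees and has norm at most $2/(n+1)$ in degree $n$ \cite[Proposition 5.3]{Arv}. So it lies in $\cL^{d,\infty}$, and the same rank count gives $P[Z_i,Z_j^*]\in\cL^{\kappa,\infty}$. The remaining assertions follow from
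\begin{align*}
[B_i,B_j^*]&=P[Z_i,Z_j^*]P+T_jT_i^*,\\
[A_i,A_j^*]&=(1-P)[Z_i,Z_j^*](1-P)-T_i^*T_j,
\end{align*}
together with $s_{2k-1}(ST)\le s_k(S)s_k(T)$.
\end{proof}

\section{Concluding remarks}

The class $\cL^{\kappa,\infty}$ in Theorem \ref{thm:endpoint} cannot be replaced by $\cL^\kappa$. The quotient by $\langle z_{\kappa+1},\ldots,z_d\rangle$ is $H^2_\kappa$, whose commutators are not in $\cL^\kappa$ when $\kappa\geq2$ \cite{Arv}. When $\kappa=0$ the quotient is finite dimensional.

Our constants come from compactness arguments, and we give no explicit bounds for them. We have not determined the least number of variables in which stable division can fail. Nor do we settle whether every ideal has stable division for the $\ell^1$ norm without the change of variables used in \cite{Sh}.

\appendix
\section{Standard results used above}

\noindent{\bf (A1)} \cite{Par}. Let $S$ be a polynomial ring over $\C$. Among the quotients of $S^r$ by graded submodules with a given Hilbert function, the quotient by the lexicographic submodule has the largest graded Betti numbers. In particular, there is one $m$ such that $\operatorname{Tor}^S(N,\C)_n=0$ for all these submodules $N$ and all $n>m$.

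\smallskip
\noindent{\bf (A2)} \cite[Theorem 1.4.10]{Hor}. The metric $|\cdot|_x$ is slowly varying. Hence for each small $\theta$ there is a smooth, locally finite partition of unity $(\chi_\nu)$ on $\B$, with $\chi_\nu$ supported in a set $B(x_\nu,\theta)$. The supports have bounded overlap, and the derivatives of each order are bounded in the metric $|\cdot|_x$.

\smallskip
\noindent{\bf (A3)} \cite{And}. Fix $w\in\C^d$, and let $\iota$ be contraction with $\sum(x_j-w_j)\partial/\partial x_j$. Let $V=V_0+\cdots+V_d$, where $V_q$ is a compactly supported $C^1$ form of bidegree $(q,q)$ on $\C^d$. If $(\iota-\db)V=0$, then $V_0(w)=(2\pi i)^{-d}\int V_d$. This is Stokes' theorem applied with the full Bochner--Martinelli form.

\smallskip
\noindent{\bf (A4)} (Forelli--Rudin; see \cite[Theorem 2.10]{Zhu}). The operator
\[
\cK u(w)=\int_\B|k_x(w)|^{d+2}u(x)\,d\tau(x)
\]
is bounded on $L^2(\B)$.

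\smallskip
\noindent{\bf (A5)} \cite[Chapters 3, 6, 7]{vdD}. A semialgebraic family of nonempty sets has a semialgebraic choice function. In a semialgebraic family of real functions of one real variable, each domain splits into a uniformly bounded number of points and open intervals on which the function is $C^1$ and monotone.

\end{document}
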